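\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Cyc}{\mathcal{Z}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Cyl}{Cyl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}

\title{Concurrent normals without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

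\begin{abstract}
The concurrent normals conjecture predicts that $2n$ normals of a convex body in $\RR^n$ pass through a common interior point. Dimitroglou Rizell and Evans asked whether $2n$ concurrent lines can be found in every Lagrangian sphere of oriented lines that is Hamiltonian isotopic to the zero section of $T^*\S^{n-1}$. We prove that this is true for all such spheres if $n\leq 3$, and for an open and dense set of them if $n=4$ or $n=5$. By the same method, a generic immersed sphere of codimension one in $\RR^4$ or $\RR^5$ has eight or ten concurrent normals, respectively. All of these numbers are optimal. The proofs split the critical points of a family of functions into cycles mod $2$, using the degrees in which the Morse inequalities are equalities.
\end{abstract}

\maketitle

\section*{Introduction}

An ellipsoid in $\RR^n$ with distinct axes has $2n$ normals through its centre, and no point lies on more of them. The \emph{concurrent normals conjecture}, see \cite[Problem A3]{CFG}, asserts that every convex body in $\RR^n$ has an interior point lying on the normals at $2n$ boundary points. For centrally symmetric bodies this follows from N. Kuiper's count of double normals by Lusternik-Schnirelmann theory in \cite{Kuiper}. It was proved for $n=3$ by E. Heil in \cite{Heil}, and for $n=4$ and boundaries of class $C^{1,1}$ by J. Pardon in \cite{Pardon}. Points on six normals have been studied by Y. Martinez-Maure in \cite{MM} and, in all dimensions, by A. Grebennikov and G. Panina in \cite{GP}. \medskip

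There are two natural ways to drop convexity from this problem. The first one is to consider the normals of an immersed closed manifold. Under mild conditions, G. Panina and D. Siersma find in \cite{PS} a point on $\beta+4$ normals, where $\beta$ is the sum of the Betti numbers. For spheres this number is six.

The second one is to forget the hypersurface and to keep only its family of normal lines. We write
$$T^*\S^{n-1}=\{(u,\xi)\in\RR^n\times\RR^n \mid |u|=1,\ \langle u,\xi\rangle=0\}$$
and view $(u,\xi)$ as the oriented line $\xi+\RR u$. The lines through a point $q\in\RR^n$ form a Lagrangian sphere $L_q$, which is the graph of the differential of $u\mapsto\langle q,u\rangle$. The normals of a smooth convex body of positive curvature form the graph of the differential of its support function. G. Dimitroglou Rizell and J. D. Evans ask in \cite[Section 4.2]{DRE} whether it matters that the latter is a graph: \medskip

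\emph{If $L\subset T^*\S^{n-1}$ is Hamiltonian isotopic to the zero section, is there some $q\in\RR^n$ with $\#(L\cap L_q)\geq 2n$?} \medskip

Our main result answers this question for $n\leq3$, and for generic $L$ in the next two dimensions. Genericity refers to the $C^\infty$-topology.

\begin{theorem*}[Theorem \ref{ThmSix} and Corollary \ref{CorLag}]
Let $n\geq 2$ and let $\mathcal{L}_n$ be the set of Lagrangian spheres in $T^*\S^{n-1}$ that are Hamiltonian isotopic to the zero section.
\begin{enumerate}[a)]
\item For every $L\in\mathcal{L}_n$ there is $q\in\RR^n$ with $\#(L\cap L_q)\geq\min\{2n,6\}$.
\item Let $n\in\{4,5\}$. For every $L$ in an open and dense subset of $\mathcal{L}_n$ there is $q\in\RR^n$ such that $L$ meets $L_q$ transversely in at least $2n$ points.
\end{enumerate}
\end{theorem*}

The planar case of a) is close to the four-cusp theorems for caustics in \cite{Arnold} and \cite{BT}, and we include it only because the proof covers it. For immersed spheres we obtain the following improvement of the number six.

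\begin{theorem*}[Corollary \ref{CorImm}]
Let $n\in\{4,5\}$. For every $\varphi$ in an open and dense set of immersions $\S^{n-1}\to\RR^n$ there is a point of $\RR^n$ that lies on the normals of $\varphi$ at $2n$ different points of $\S^{n-1}$.
\end{theorem*}

Ellipsoids show that $2n$ cannot be replaced by a larger number in the question above. Our results have three limitations.
\begin{itemize}
\item For $n=4$ and $n=5$ we need an explicit condition on the degenerate critical points, which we call tameness. We do not know how to remove it.
\item For $n\geq6$ the question is not answered here. Tameness still yields ten concurrent lines, but it is no longer a generic condition.
\item We have no control over the position of $q$. For convex bodies in $\RR^5$ we therefore do not obtain the interior point required by the classical conjecture.
\end{itemize}

We follow the strategy of Pardon, who builds a retraction of a ball onto its boundary from the assumption that there are few normals. Our retractions take values in the space of $0$-cycles mod $2$ on the sphere. The cycles consist of the critical points whose index lies below, or above, a degree in which the Morse inequality is an equality. For non-graphical $L$ there is an additional difficulty. Critical points of every index may survive as $q$ tends to infinity, and they contribute unknown terms to the degree on the boundary of the ball. The two ends of a line carry the same local data, up to a shift of the index by $n-1$. We sum the construction over all such shifts, and the unknown terms then cancel. \medskip

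Section \ref{SecMorse} collects the Morse theory that we use. Section \ref{SecFam} constructs the cycles in an axiomatic setting. In section \ref{SecLag} we verify the axioms for a Lagrangian sphere, including the points at infinity, and in section \ref{SecProof} we prove the first theorem. Section \ref{SecImm} treats immersed spheres by an argument of Borsuk-Ulam type.

\subsection*{Notation}
\begin{itemize}
\item We put $m:=n-1$. Homology has coefficients in $\FF$, and $H^*$ denotes \v{C}ech cohomology with coefficients in $\FF$.
\item For Laurent polynomials $P,P'\in\ZZ[t,t^{-1}]$ we let $P[j]$ be the coefficient of $t^j$. We write $P\geq P'$ if $P[j]\geq P'[j]$ for all $j$.
\item We identify a finite set $A$ with the formal sum mod $2$ of its points and let $|A|\in\FF$ be the parity of its cardinality. Maps are applied to such sums term by term.
\end{itemize}

\section{Morse inequalities for isolated critical points}
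\label{SecMorse}

Families of functions cannot avoid degenerate critical points, so we need Morse theory in the form introduced by D. Gromoll and W. Meyer.

\begin{definition}
Let $x$ be an isolated critical point of a smooth function $f$ and let $c=f(x)$.
\begin{enumerate}[a)]
\item The \emph{critical polynomial} of $x$ is
$$P(f,x):=\sum_{j\geq0}\dim H_j\big(\{f\leq c\},\{f\leq c\}\smallsetminus\{x\}\big)\,t^j.$$
\item We call $x$ \emph{tame} if the kernel of the Hessian at $x$ has dimension at most two and if, in the case of dimension two, the third derivative of $f$ does not vanish identically on this kernel. A function is \emph{tame} if all of its critical points are isolated and tame.
\end{enumerate}
\end{definition}

The following facts are standard. See \cite{GM} and \cite[Chapter I]{Chang} for a) and c). Part b) combines the continuation of the Conley index with the Morse inequalities of \cite{CZ}, and d) is the duality of \cite{McCord}.

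\begin{theorem}
\label{ThmMorse}
Let $x$ be an isolated critical point of a smooth function $f$ on a $d$-manifold.
\begin{enumerate}[a)]
\item Let the Hessian at $x$ have index $i$ and nullity $\nu$, so that $f$ is locally the sum of a non-degenerate quadratic form and a function $g$ of $\nu$ further variables. Then $P(f,x)=t^i$ if $g$ has a local minimum, and $P(f,x)=t^{i+\nu}$ if $g$ has a local maximum. Otherwise $P(f,x)$ is supported in $[i+1,i+\nu-1]$. Adding a non-degenerate quadratic form of index $r$ in new variables multiplies $P(f,x)$ by $t^r$.
\item Let $U$ be a compact neighborhood of $x$ containing no other critical point. If $f'$ is sufficiently $C^2$-close to $f$ and has finitely many critical points in $U$, then
$$\sum_{x'\in U\cap\Crit f'}P(f',x')=P(f,x)+(1+t)Q\qquad\text{for some } Q\geq0.$$
\item Let $M$ be a closed manifold with Poincar\'e polynomial $P_M$ and let $\omega$ be a non-degenerate quadratic form of index $\kappa$ on $\RR^N$, $N\geq0$. If $f\colon M\times\RR^N\to\RR$ has finitely many critical points and $f-\omega$ is bounded in the $C^1$-norm, then
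$$\sum_{y\in\Crit f}P(f,y)=t^\kappa P_M+(1+t)B\qquad\text{for some } B\geq0.$$
\item $P(-f,x)[j]=P(f,x)[d-j]$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{RemCodim}
The simple singularities $A_1,\dots,A_6,D_4,D_5,D_6,E_6$ are tame. By Arnold's classification, see \cite[Part II]{AGV}, the jets of sufficiently high order that belong to none of these classes form a closed semialgebraic set of codimension at least six among the jets with vanishing differential. This is why tameness will be generic in families with at most five parameters.
\end{remark}

\section{Morse families and cycles of critical points}
\label{SecFam}

Let $\Phi\colon\Sigma\to X$ be a proper continuous map of metrizable spaces with finite fibers, and let $q\in X$. Choose disjoint neighborhoods of the points of $\Phi^{-1}(q)$. For $q'$ near $q$ they partition $\Phi^{-1}(q')$ into sets $K_x(q')$, $x\in\Phi^{-1}(q)$, which we call \emph{clusters}. As $q'\to q$, the points of $K_x(q')$ converge to $x$.

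\begin{definition}
A \emph{Morse family} over $X$ is a map $\Phi$ as above, together with Laurent polynomials $P_x\geq0$, $x\in\Sigma$, which have the following properties.
\begin{enumerate}
\item[(M1)] For each $q\in X$ there is $B_q\geq0$ with $\sum_{x\in\Phi^{-1}(q)}P_x=1+t^m+(1+t)B_q$.
\item[(M2)] For each $x\in\Sigma$ and all $q'$ near $\Phi(x)$ there is $Q_{x,q'}\geq0$ with
$$\sum_{x'\in K_x(q')}P_{x'}=P_x+(1+t)Q_{x,q'}.$$
\end{enumerate}
The family is called \emph{tame} if in addition the following holds.
\begin{enumerate}
\item[(M3)] For each $x\in\Sigma$ there are integers $i\leq i'\leq i+2$ such that $P_{x'}$ is supported in $[i,i']$ for all $x'$ in a neighborhood of $x$. Moreover, $P_x$ has at most one non-zero coefficient, and it is a multiple of $t^{i+1}$ if $i'=i+2$.
\end{enumerate}
\end{definition}

At a tame critical point in a smooth family of functions, (M3) follows from Theorem \ref{ThmMorse}.a), with $i$ the index and $i'-i$ the nullity. \medskip

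\emph{For the rest of this section we fix a Morse family $\Phi\colon\Sigma\to X$.} \medskip

For $j\in\ZZ$ we put $C_j:=\{q\in X\mid B_q[j]=0\}$. This is the set on which the Morse inequality in degree $j$ is an equality. For $q\in C_j$ we define formal sums mod $2$ by
$$A_j(q):=\sum_{x\in\Phi^{-1}(q)}\Big(\sum_{l\leq j}P_x[l]\Big)x,\qquad Z_j(q):=\sum_{x\in\Phi^{-1}(q)}\Big(\sum_{l>j}P_x[l]\Big)x.$$

\begin{lemma}
\label{LemCuts}
Let $q\in X$ and $j\in\ZZ$.
\begin{enumerate}[a)]
\item $B_{q'}\geq B_q$ for all $q'$ near $q$. In particular, $C_j$ is closed.
\item If $q'\in C_j$ is near $q$ and $x\in\Phi^{-1}(q)$, then $Q_{x,q'}[j]=0$, and $|A_j(q')\cap K_x(q')|$ equals the coefficient of $x$ in $A_j(q)$. The same holds for $Z_j$.
\item If $q\in C_j\cap C_{j+1}$ and $j+1\notin\{0,m\}$, then $A_j(q)=A_{j+1}(q)$ and $Z_j(q)=Z_{j+1}(q)$.
\item If $q\in C_j$, then $|A_j(q)|$ and $|Z_j(q)|$ are equal to $1$ for $0\leq j<m$ and equal to $0$ otherwise.
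\end{enumerate}
\end{lemma}
\begin{proof}
Summing (M2) over $\Phi^{-1}(q)$ gives $B_{q'}=B_q+\sum_xQ_{x,q'}$. This proves a) and the first claim of b). If $Q[j]=0$, then the coefficients of $(1+t)Q$ in degrees at most $j$ have an even sum, and so do those in degrees greater than $j$. Applied to (M2) this completes b), and applied to (M1) it gives d). Under the assumptions of c), the right-hand side of (M1) has no term of degree $j+1$, so $P_x[j+1]=0$ for all $x\in\Phi^{-1}(q)$.
\end{proof}

Tameness is needed only in the following lemma, which keeps the two cycles apart.

\begin{lemma}
\label{LemSep}
Assume that the family is tame. Let $x\in\Sigma$, let $a\leq b$ and let $q'\in C_a\cap C_b$ be equal or sufficiently close to $\Phi(x)$. Then $K_x(q')$ does not meet both $A_a(q')$ and $Z_b(q')$.
\end{lemma}
\begin{proof}
Let $i,i'$ be as in (M3), and put $Q:=Q_{x,q'}$ and $R:=P_x+(1+t)Q$. Then $R$ is supported in $[i,i']$, so $Q$ is supported in $[i,i'-1]$. By Lemma \ref{LemCuts}.b) we have $Q[a]=Q[b]=0$. Suppose that the cluster meets both cycles. Then $R$ has a term of degree at most $a$ and a term of degree greater than $b$, so $i\leq a\leq b<i'$.

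If $a=i$, then $P_x[i]=R[i]\neq0$. If $b=i'-1$, then $P_x[i']=R[i']\neq0$. For $i'=i+1$ both cases occur, and for $i'=i+2$ at least one of them does. Either way this contradicts (M3).
\end{proof}

We next describe the space in which our maps take their values. Let $\Cyc$ be the group of finite formal sums mod $2$ of points of $\S^m$, with the quotient topology induced by the summation maps $(\S^m)^k\to\Cyc$, $k\geq0$. By the Dold-Thom theorem \cite{DT}, the even sums and the odd sums each form an Eilenberg-MacLane space $K(\FF,m)$. Let $\iota\in H^m(\Cyc)$ be the class that is non-zero on both components. It restricts to the generator of $H^m(\S^m)$ under the inclusion $\S^m\subset\Cyc$. For continuous maps $z,z'$ from a compact space to $\Cyc$ we have
\begin{equation}
\label{EqAdd}
(z+z')^*\iota=z^*\iota+z'^*\iota.
\end{equation}
The involution $\sigma$ of $\Cyc$ induced by the antipodal map satisfies $\sigma^*\iota=\iota$.

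\begin{remark}
\label{RemCont}
Consider a sequence in $\Cyc$ whose members have a bounded number of terms, divided into finitely many groups. Assume that the terms in the $r$-th group converge to $y_r\in\S^m$ and that their number eventually has parity $\varepsilon_r$. Then the sequence converges to $\sum_r\varepsilon_ry_r$. Indeed, along any subsequence on which the sizes of the groups are constant, this is the continuity of a summation map.
\end{remark}

\begin{definition}
\begin{enumerate}[a)]
\item A \emph{block} is a set of integers of the form $J=\{j\}$, or of the form $J=\{j,j+1\}$ with $j+1\notin\{0,m\}$. We put $C_J:=\bigcup_{l\in J}C_l$. For $l\in J$ and $q\in C_l$ we put $A_J(q):=A_l(q)$ and $Z_J(q):=Z_l(q)$. This is well-defined by Lemma \ref{LemCuts}.c).
\item A \emph{system of arcs} consists of a continuous map $u\colon\Sigma\to\S^m$ and of points $\gamma_\tau(x,y)\in\S^m$, defined for $\tau\in[0,1]$ and $x\neq y$ with $\Phi(x)=\Phi(y)$, which depend continuously on $(\tau,x,y)$ and satisfy
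$$\gamma_0(x,y)=u(x),\qquad\gamma_1(x,y)=-u(y).$$
\end{enumerate}
\end{definition}

\begin{prop}
\label{PropGlue}
Assume that $q\mapsto B_q(1)$ is bounded. Let $u\colon\Sigma\to\S^m$ be continuous and let $I$ and $J$ be blocks.
\begin{enumerate}[a)]
\item The maps $u(A_I)\colon C_I\to\Cyc$ and $u(Z_J)\colon C_J\to\Cyc$ are continuous.
\item Assume that the family is tame, that $(u,\gamma)$ is a system of arcs and that $\max I\leq\min J$. Then
$$\Gamma_{I,J}\colon(C_I\cap C_J)\times[0,1]\to\Cyc,\qquad\Gamma_{I,J}(q,\tau):=\sum_{x\in A_I(q)}\ \sum_{y\in Z_J(q)}\gamma_\tau(x,y),$$
is well-defined and continuous, and
$$\Gamma_{I,J}(q,0)=|Z_J(q)|\cdot u(A_I(q)),\qquad\Gamma_{I,J}(q,1)=|A_I(q)|\cdot\sigma u(Z_J(q)).$$
\end{enumerate}
\end{prop}
\begin{proof}
By (M1), each of the cycles has at most $2+2B_q(1)$ points. Since the sets $C_l$ are closed, it suffices to check continuity on each $C_a$, $a\in I$, on each $C_b$, $b\in J$, and over each $C_a\cap C_b$. Part a) then follows from Lemma \ref{LemCuts}.b) and Remark \ref{RemCont}.

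By Lemma \ref{LemSep}, the cycles $A_a(q)$ and $Z_b(q)$ are disjoint, so $\Gamma_{I,J}$ is defined. Let $(q',\tau')\to(q,\tau)$ with $q'\in C_a\cap C_b$. By the same lemma, each pair $(x',y')$ occurring in $\Gamma_{I,J}(q',\tau')$ lies in $K_x(q')\times K_y(q')$ for two \emph{different} points $x,y\in\Phi^{-1}(q)$. The terms belonging to a given $(x,y)$ converge to $\gamma_\tau(x,y)$. By Lemma \ref{LemCuts}.b), their number is odd exactly if $x\in A_a(q)$ and $y\in Z_b(q)$. So Remark \ref{RemCont} applies again. The last two formulas hold by the definition of a system of arcs.
\end{proof}

These maps will be glued over the following space. If $X$ is compact and is the union of two closed sets $D_1$ and $D_2$, we put
$$\Cyl(D_1,D_2):=(D_1\times\{0\})\cup((D_1\cap D_2)\times[0,1])\cup(D_2\times\{1\})\subset X\times[0,1].$$
The fibers of its projection $\pi$ onto $X$ are points or intervals. By the Vietoris-Begle theorem, see \cite[Section 6.9]{Spanier}, $\pi$ induces an isomorphism $H^*(X')\cong H^*(\pi^{-1}(X'))$ for every closed $X'\subset X$.

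\section{Lagrangian spheres of lines as Morse families}
\label{SecLag}

\emph{In this section and the next one we fix $n\geq2$ and $L\in\mathcal{L}_n$.} \medskip

By the theorem of F. Laudenbach and J.-C. Sikorav, see \cite{LS}, \cite{Sikorav} and \cite{Theret}, $L$ has a \emph{generating function}. This is a smooth function $F\colon\S^m\times\RR^N\to\RR$, $(u,e)\mapsto F(u,e)$, with the following properties:
\begin{itemize}
\item outside a compact set, $F$ equals a non-degenerate quadratic form $\omega(e)$, whose index we call $\kappa$,
\item zero is a regular value of $\partial_eF$,
\item $(u,e)\mapsto(u,\partial_uF(u,e))$ maps $\{\partial_eF=0\}$ diffeomorphically onto $L$.
\end{itemize}
The points of $L\cap L_q$ thus correspond to the critical points of
$$F_q(u,e):=F(u,e)-\langle q,u\rangle,$$
and transverse intersection points correspond to non-degenerate ones. The points of $L$ in the cotangent fiber over $u$ correspond to the critical points of $F(u,\cdot)$.

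\begin{definition}
We call $L$ \emph{tame} if it has a generating function $F$ such that all $F_q$, $q\in\RR^n$, and all $F(u,\c dot)$, $u\in\S^m$, are tame.
\end{definition}

\begin{lemma}
\label{LemDense}
If $n\leq5$, then the tame spheres are dense in $\mathcal{L}_n$.
\end{lemma}
\begin{proof}
Consider jets of high order of functions on $\S^m\times\RR^N$. Call a critical point \emph{bad} if it belongs to none of the classes listed in Remark \ref{RemCodim}. For fixed $q$, the jets of those $F$ for which $F_q$ has a bad critical point have codimension at least $m+N+6$. Their union over all $q$ is a semialgebraic set of codimension at least $m+N+6-n>m+N$. The jets for which $F(u,\cdot)$ has a bad critical point have codimension at least $N+6>m+N$.

By Thom's transversality theorem, both sets are avoided after an arbitrarily small compactly supported perturbation of $F$. Such a perturbation moves $L$ by a small exact Lagrangian isotopy, which extends to a Hamiltonian isotopy.
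\end{proof}

Let $X:=\RR^n\cup S_\infty$ be the closed ball obtained by adding one point to each ray from the origin. We identify $S_\infty$ with $\S^m$. Put $\Sigma:=L\times[-\infty,+\infty]$ and consider the continuous map
$$\Phi\colon\Sigma\to X,\qquad\Phi(u,\xi,s):=\begin{cases}\xi-su&\text{if } s\in\RR,\\ \mp u\in S_\infty&\text{if } s=\pm\infty.\end{cases}$$
For $q\in\RR^n$, the fiber $\Phi^{-1}(q)$ is a copy of $L\cap L_q$, and $q$ is a regular value of $\Phi$ if and only if this intersection is transverse. Over a small neighborhood $W$ of $S_\infty$, the space $\Sigma$ is the disjoint union of the open sets
$$\Sigma^-:=\Phi^{-1}(W)\cap\{s<0\},\qquad\Sigma^+:=\Phi^{-1}(W)\cap\{s>0\}.$$

Let $x=(u,\xi,s)$ lie in a finite fiber of $\Phi$ and let $(u,e)$ correspond to $(u,\xi)\in L$. We put
\begin{equation}
\label{EqDefP}
P_x:=\begin{cases}t^{-\kappa}P(F_{\Phi(x)},(u,e))&\text{if } s\in\RR,\\ t^{-\kappa}P(F(u,\cdot),e)&\text{if } s=-\infty,\\ t^{m-\kappa}P(F(u,\cdot),e)&\text{if } s=+\infty.\end{cases}
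\end{equation}

\begin{prop}
\label{PropFamily}
Assume that $L\cap L_q$ is finite for all $q\in\RR^n$.
\begin{enumerate}[a)]
\item The restriction of $\Phi$ over $\RR^n$ is a Morse family.
\item If $W$ is small enough, then for each $q\in W$ with finite fiber there are $B_q^-,B_q^+\geq0$ with
$$\sum_{x\in\Phi^{-1}(q)\cap\Sigma^-}P_x=1+(1+t)B^-_q,\qquad\sum_{x\in\Phi^{-1}(q)\cap\Sigma^+}P_x=t^m+(1+t)B^+_q.$$
\item If $L$ is tame and $F$ is chosen accordingly, then $\Phi$ is a tame Morse family over $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Over $\RR^n$, the properties (M1), (M2) and, in the tame case, (M3) follow from Theorem \ref{ThmMorse}. Near $S_\infty$ we eliminate the variable $u$.

Let $w\in\S^m$ and let $\rho\neq0$ be a small real number of either sign. Since $\partial_uF$ is bounded, every critical point $(u,e)$ of $F_{w/\rho}$ has $u$ close to $w$ or to $-w$. For $u$ near $w$ write $u=v+\sqrt{1-|v|^2}\,w$ with $v\perp w$. The equation $\partial_vF_{w/\rho}=0$ reads
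$$\rho\,\partial_vF+\frac{v}{\sqrt{1-|v|^2}}=0.$$
For small $|\rho|$, including $\rho=0$, it has a unique small solution $v(w,\rho,e)$. This solution is smooth, and it vanishes for $\rho=0$ and for all $e$ outside a compact set. Inserting it into
$$G_{w,\rho}(e):=F(u,e)+\frac{1-\sqrt{1-|v|^2}}{\rho}$$
defines a family of functions on $\RR^N$ which equal $\omega$ outside a compact set. The family extends smoothly to $\rho=0$, with $G_{w,0}=F(w,\cdot)$.

By the Morse lemma with parameters, near each of its critical points with $u$ close to $w$, the function $F_{w/\rho}$ is the sum of a constant, of $G_{w,\rho}$ and of a definite quadratic form in $m$ variables. This form has the sign of $\rho$. Now let $\rho>0$ and note that $w/\rho=(-w)/(-\rho)$. We obtain bijections
$$\Phi^{-1}(w/\rho)\cap\Sigma^-\cong\Crit G_{w,\rho},\qquad\Phi^{-1}(w/\rho)\cap\Sigma^+\cong\Crit G_{-w,-\rho}.$$
Under the first one $P_x=t^{-\kappa}P(G_{w,\rho},e)$, and under the second one $P_x=t^{m-\kappa}P(G_{-w,-\rho},e)$. By \eqref{EqDefP} the same is true for $\rho=0$, where $w/0$ stands for $w\in S_\infty$. The bijections preserve the coordinate $e$ and hence respect clusters. Applying Theorem \ref{ThmMorse} to the smooth family $G$ proves b) and the remaining assertions of c).
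\end{proof}

For $q\in W\cap C_j$ we let $A_j^\pm(q)$ and $Z_j^\pm(q)$ be the parts of $A_j(q)$ and $Z_j(q)$ that lie in $\Sigma^\pm$. Since $B_q=B_q^-+B_q^+$, we have $B_q^\pm[j]=0$. As in Lemma \ref{LemCuts}.d) we derive that
\begin{equation}
\label{EqParity}
\begin{aligned}
|A_j^-(q)|=1\ &\Leftrightarrow\ j\geq0,&\qquad|Z_j^-(q)|=1\ &\Leftrightarrow\ j<0,\\
|A_j^+(q)|=1\ &\Leftrightarrow\ j\geq m,&\qquad|Z_j^+(q)|=1\ &\Leftrightarrow\ j<m.
\end{aligned}
\end{equation}

The next lemma is the place where we use that $L$ is embedded.

\begin{lemma}
\label{LemArcs}
The projection $u\colon\Sigma\to\S^m$ is part of a system of arcs with the following properties. Let $x=(u,\xi,s)$ and $y=(u',\xi',s')$ be different points with $\Phi(x)=\Phi(y)\in S_\infty$.
\begin{enumerate}[(i)]
\item If $s\neq s'$, then $\gamma_\tau(x,y)=u$ for all $\tau$.
\item If $s=s'=\pm\infty$, then
$$\gamma_\tau(x,y)=\cos(\pi\tau)\,u\pm\sin(\pi\tau)\,\frac{\xi-\xi'}{|\xi-\xi'|}.$$
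\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\neq y$ lie in an arbitrary fiber of $\Phi$. Different oriented lines through a point of $\RR^n$ have different directions, so $u\neq u'$ except in case (ii). In that case $u=u'$ and $\xi\neq\xi'$. We put
$$g(x,y):=\frac{u-u'}{|u-u'|}\quad\text{if } u\neq u',\qquad g(x,y):=\pm\frac{\xi-\xi'}{|\xi-\xi'|}\quad\text{if } s=s'=\pm\infty.$$
To see that $g$ is continuous, consider pairs over $\RR^n$ that converge to a pair of type (ii). They satisfy $\xi-su=\xi'-s'u'$, and therefore
$$s(u-u')=\xi-\xi'+(s'-s)u',\qquad s'-s=\frac{|\xi|^2-|\xi'|^2}{s+s'}\longrightarrow0.$$
So $s(u-u')$ converges to the non-zero limit of $\xi-\xi'$, as required.

We always have $\langle g,u\rangle\geq0$ and $\langle g,-u'\rangle\geq0$. Let $\gamma_\tau(x,y)$ run at constant speed along the shortest arc from $u$ to $g$ for $\tau\in[0,\frac12]$, and along the shortest arc from $g$ to $-u'$ for $\tau\in[\frac12,1]$. This is a system of arcs. In case (i) we have $u=g=-u'$, and in case (ii) we have $g\perp u$, which gives the two formulas.
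\end{proof}

\section{Concurrent lines of Lagrangian spheres}
\label{SecProof}

We first record how the polynomials $B_q$ count lines. Assume that $\Phi$ is a Morse family near a point $q\in X$ with $B_q(1)\geq r$. By Sard's theorem there are regular values $q'\in\RR^n$ arbitrarily close to $q$. Over such a value each $P_x$ is a power of $t$, so (M1) and Lemma \ref{LemCuts}.a) yield
\begin{equation}
\label{EqCount}
\#(L\cap L_{q'})=2+2B_{q'}(1)\geq2+2r.
\end{equation}

Six lines are obtained from a single block, without any assumption on $L$.

\begin{theorem}
\label{ThmSix}
There is $q\in\RR^n$ with $\#(L\cap L_q)\geq\min\{2n,6\}$.
\end{theorem}
\begin{proof}
We may assume that every $L\cap L_q$ is finite. Let $I:=\{0\}$ if $m=1$ and $I:=\{0,1\}$ if $m\geq2$. By \eqref{EqCount} it suffices to find $q\in\RR^n$ with $q\notin C_I$.

Suppose that there is none and that the theorem fails. Then $B_q(1)\leq1$ for all $q\in\RR^n$, and $u(A_I)\colon\RR^n\to\Cyc$ is continuous by Proposition \ref{PropGlue}.a). Let $q\to w\in S_\infty$. By \eqref{EqParity}, an odd number of the terms of $u(A_I(q))$ converge to $w$, while the others are even in number and converge to $-w$. By Remark \ref{RemCont}, the map $u(A_I)$ extends continuously to $X$ by the inclusion $S_\infty=\S^m\subset\Cyc$. So the generator of $H^m(S_\infty)$ is the restriction of a class in $H^m(X)=0$, a contradiction.
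\end{proof}

For more than six lines we use two blocks, together with all of their translates by multiples of $m$.

\begin{theorem}
\label{ThmTen}
Let $n\geq4$ and let $L$ be tame. Then there is $q\in\RR^n$ such that $L$ meets $L_q$ transversely in at least $\min\{2n,10\}$ points.
\end{theorem}
\begin{proof}
Put $r:=\min\{m,4\}$. By Proposition \ref{PropFamily}.c) and \eqref{EqCount}, it suffices to derive a contradiction from the assumption that $B_q(1)<r$ for all $q\in X$. \medskip

\emph{Step 1: A closed cover.} For $0\leq j<r$ let
$$E_j:=\bigcap_{k\in\ZZ}C_{j+km}.$$
A point outside all of these sets would have $B_q(1)\geq r$, so they cover $X$. Put $I:=\{0,1\}$. Put $J:=\{2\}$ if $m=3$ and $J:=\{2,3\}$ if $m\geq4$. Then
$$D_1:=\bigcup_{a\in I}E_a\qquad\text{and}\qquad D_2:=\bigcup_{b\in J}E_b$$
are closed and cover $X$. For each $k\in\ZZ$ the translates $I_k:=I+km$ and $J_k:=J+km$ are blocks, and $D_1\subset C_{I_k}$, $D_2\subset C_{J_k}$.

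The set $\Phi^{-1}(w)\cap\Sigma^-$ for $w\in S_\infty$, and the set $\Phi^{-1}(-w)\cap\Sigma^+$, are two copies of $L\cap T^*_w\S^m$. By \eqref{EqDefP}, their polynomials differ by the factor $t^m$. Hence
$$B_w=B_w^-+t^mB^-_{-w}\qquad\forall w\in S_\infty,$$
which shows that each $E_j\cap S_\infty$ is invariant under $w\mapsto-w$. Moreover, as subsets of $L\cap T_w^*\S^m$,
\begin{equation}
\label{EqShift}
A^+_{I_{k+1}}(-w)=A^-_{I_k}(w),\qquad Z^+_{J_{k+1}}(-w)=Z^-_{J_k}(w)\qquad\forall w\in Y:=D_1\cap D_2\cap S_\infty.
\end{equation}

\emph{Step 2: A map to $\Cyc$.} Let $M:=\Cyl(D_1,D_2)$. Using the arcs of Lemma \ref{LemArcs}, we define $\Psi\colon M\to\Cyc$ by
$$\Psi(q,\tau):=\begin{cases}u(A_I(q))&\text{if } \tau=0,\\ \sum_{k\in\ZZ}\Gamma_{I_k,J_k}(q,\tau)&\text{if } q\in D_1\cap D_2,\\ \sigma u(Z_J(q))&\text{if } \tau=1.\end{cases}$$
All $P_x$ are supported in a fixed bounded interval, so only finitely many $k$ contribute. By Lemma \ref{LemCuts}.d), the cycles $A_{I_k}(q)$ and $Z_{J_k}(q)$ are odd for $k=0$ and even for $k\neq0$. By Proposition \ref{PropGlue}, the three formulas therefore agree on their common domains, and $\Psi$ is continuous.

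Let $M_\infty\subset M$ be the preimage of $S_\infty$. By the Vietoris-Begle theorem, $H^m(M)=0$ and $H^m(M_\infty)\cong\FF$. In particular,
\begin{equation}
\label{EqZero}
(\Psi|_{M_\infty})^*\iota=0.
\end{equation}

\emph{Step 3: The boundary values.} For $(w,\tau)\in Y\times[0,1]$ we collect the pairs that lie at the same end by putting
$$\Theta^\pm(w,\tau):=\sum_{k\in\ZZ}\ \sum_{x\in A^\pm_{I_k}(w)}\ \sum_{y\in Z^\pm_{J_k}(w)}\gamma_\tau(x,y).$$
By \eqref{EqParity}, $|A^\pm_{I_k}(w)|\cdot|Z^\pm_{J_k}(w)|=0$ for every $k$. For $\tau\in\{0,1\}$ all terms of $\Theta^\pm(w,\tau)$ are equal, so $\Theta^\pm$ vanishes on $Y\times\{0,1\}$. Each cluster lies in one of the sets $\Sigma^\pm$, so the proof of Proposition \ref{PropGlue}.b) shows that $\Theta^+$ and $\Theta^-$ are continuous. We extend both maps by zero to $M_\infty$.

The remaining pairs are described by Lemma \ref{LemArcs}.(i) and \eqref{EqParity}. Each pair in $A^-_{I_k}(w)\times Z^+_{J_k}(w)$ contributes the point $w$, and the number of these pairs is odd exactly for $k=0$. Each pair in $A^+_{I_k}(w)\times Z^-_{J_k}(w)$ contributes $-w$, and their number is even for all $k$. Likewise, \eqref{EqParity} gives $u(A_I(w))=w$ on $D_1\cap S_\infty$ and $\sigma u(Z_J(w))=w$ on $D_2\cap S_\infty$. Altogether,
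\begin{equation}
\label{EqBoundary}
\Psi(w,\tau)=w+\Theta^-(w,\tau)+\Theta^+(w,\tau)\qquad\forall(w,\tau)\in M_\infty.
\end{equation}

\emph{Step 4: Cancellation of the two ends.} By \eqref{EqShift}, the sums $\Theta^+(-w,\tau)$ and $\Theta^-(w,1-\tau)$ run over the same pairs of points $(w,\xi),(w,\xi')$ of $L$. With $\eta:=(\xi-\xi')/|\xi-\xi'|$, Lemma \ref{LemArcs}.(ii) shows that the corresponding terms are
$$\cos(\pi\tau)\,w+\sin(\pi\tau)\,\eta\qquad\text{and}\qquad-\cos(\pi\tau)\,w-\sin(\pi\tau)\,\eta,$$
respectively. Thus
\begin{equation}
\label{EqSym}
\Theta^+(-w,\tau)=\sigma\,\Theta^-(w,1-\tau)\qquad\forall(w,\tau)\in Y\times[0,1].
\end{equation}
Since $\Theta^\pm$ vanishes for $\tau\in\{0,1\}$, the class $(\Theta^\pm)^*\iota\in H^m(M_\infty)$ is the image of the relative pullback
$$\theta^\pm\in H^m\big(Y\times[0,1],Y\times\{0,1\}\big)\cong H^m\big(M_\infty,M_\infty\cap\{\tau\in\{0,1\}\}\big).$$
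With coefficients in $\FF$, the reflection $\tau\mapsto1-\tau$ acts trivially on the group on the left. Let $\alpha(w,\tau):=(-w,\tau)$, which by Step 1 is a homeomorphism of $M_\infty$. From \eqref{EqSym} and $\sigma^*\iota=\iota$ we obtain $\alpha^*\theta^+=\theta^-$. As $\alpha^*$ is the identity on $H^m(M_\infty)\cong\FF$, it follows that $(\Theta^+)^*\iota=(\Theta^-)^*\iota$.

By \eqref{EqAdd} and \eqref{EqBoundary}, the class $(\Psi|_{M_\infty})^*\iota$ is therefore the pullback of the generator of $H^m(S_\infty)$. This pullback is non-zero, which contradicts \eqref{EqZero}.
\end{proof}

\begin{cor}
\label{CorLag}
Let $n\in\{4,5\}$. The spheres $L\in\mathcal{L}_n$ that meet some $L_q$ transversely in at least $2n$ points form an open and dense subset of $\mathcal{L}_n$.
\end{cor}
\begin{proof}
Transverse intersections persist under small perturbations, so the set is open. It is dense by Lemma \ref{LemDense} and Theorem \ref{ThmTen}.
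\end{proof}

\begin{example}
Non-graphical spheres occur in geometric optics, see \cite{BT} for the planar case. Let $n\geq3$ and place a light source $o$ inside a smooth convex mirror of positive curvature in $\RR^n$. Reflection is a symplectomorphism of the set of oriented lines that meet the interior of the mirror. Hence the lines carrying the rays after $k$ reflections form an embedded Lagrangian sphere. Deforming the mirror through convex mirrors into a round sphere centred at $o$ gives a Lagrangian isotopy to $L_o$, which is Hamiltonian because $\S^m$ is simply connected. By Theorem \ref{ThmSix}, for every mirror, every source and every $k$, six of these oriented lines pass through a common point.
\end{example}

\section{Concurrent normals of immersed spheres}
\label{SecImm}

The normal lines of an immersed sphere need not form an embedded Lagrangian, so Theorem \ref{ThmTen} does not apply to them. We use the symmetry $f\mapsto-f$ of the family of distance functions instead. \medskip

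\emph{In this section $n\geq4$ and $\varphi\colon\S^m\to\RR^n$ is a smooth immersion.} \medskip

For $p=(p_0,p')\in\S^n\subset\RR\times\RR^n$ we put
$$f_p\colon\S^m\to\RR,\qquad f_p:=p_0|\varphi|^2+\langle p',\varphi\rangle.$$
If $p_0\neq0$, then the critical points of $f_p$ are the points whose normal passes through $-p'/(2p_0)$. We call $\varphi$ \emph{tame} if every $f_p$ is tame.

A sum of points that is fixed by $\sigma$ is even, so $\sigma$ acts freely on the space $\Cyc_{\mathrm{odd}}$ of odd sums. This space satisfies the same Borsuk-Ulam theorem as $\S^m$.

\begin{lemma}
\label{LemBU}
The characteristic class $c\in H^1(\Cyc_{\mathrm{odd}}/\sigma)$ of this double covering satisfies $c^{m+1}=0$.
\end{lemma}
\begin{proof}
Put $O:=\Cyc_{\mathrm{odd}}/\sigma$ and consider the Gysin sequence
$$H^{j-1}(O)\xrightarrow{\ c\ }H^j(O)\longrightarrow H^j(\Cyc_{\mathrm{odd}})\xrightarrow{\ \mathrm{tr}\ }H^j(O)\xrightarrow{\ c\ }H^{j+1}(O).$$
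The inclusion $\S^m\subset\Cyc_{\mathrm{odd}}$ is equivariant, so $\mathrm{tr}(\iota)$ restricts to the generator of $H^m(\RR P^m)$. Hence $\mathrm{tr}$ is injective for $j=m$. It is also injective for $0<j<m$, where its domain is zero. By exactness, $H^j(O)$ is spanned by $c^j$ for all $j\leq m$. Thus $\mathrm{tr}(\iota)=c^m$ and $c^{m+1}=c\cdot\mathrm{tr}(\iota)=0$.
\end{proof}

\begin{theorem}
\label{ThmImm}
If $\varphi$ is tame, then there is $q\in\RR^n$ such that $|\varphi-q|^2$ is a Morse function with at least $\min\{2n,10\}$ critical points.
\end{theorem}
\begin{proof}
Let $\Sigma:=\{(p,z)\in\S^n\times\S^m\mid z\in\Crit f_p\}$. By Theorem \ref{ThmMorse}, the projection $\Sigma\to\S^n$ with the polynomials $P(f_p,z)$ is a tame Morse family. Put $u(p,z):=z$, and let $\gamma_\tau((p,z),(p,z'))$ run at constant speed along the shortest arc from $z$ to $-z'$. This arc is unique for $z\neq z'$, so we obtain a system of arcs. Regarded as a function of $z$ and $z'$, it satisfies
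\begin{equation}
\label{EqArcSym}
\gamma_{1-\tau}(z',z)=-\gamma_\tau(z,z').
\end{equation}

By Sard's theorem, the parameters $p$ with $p_0\neq0$ for which $f_p$ is a Morse function are dense. As in \eqref{EqCount}, it thus suffices to derive a contradiction from the assumption that $B_p(1)<\min\{m,4\}$ for all $p\in\S^n$.

The blocks $I:=\{0,1\}$ and $J:=\{m-2,m-1\}$ satisfy $\max I\leq\min J$, and their union has $\min\{m,4\}$ elements. Hence $\S^n=C_I\cup C_J$. Since $f_{-p}=-f_p$, Theorem \ref{ThmMorse}.d) and (M1) give $B_{-p}[j]=B_p[m-1-j]$. Consequently $C_J=-C_I$ and
\begin{equation}
\label{EqDual}
u(Z_J(-p))=u(A_I(p))\qquad\forall p\in C_I.
\end{equation}

Let $M:=\Cyl(C_I,C_J)$. By Lemma \ref{LemCuts}.d) and Proposition \ref{PropGlue}, the maps $u(A_I)$ on $C_I\times\{0\}$, $\Gamma_{I,J}$ on $(C_I\cap C_J)\times[0,1]$ and $\sigma u(Z_J)$ on $C_J\times\{1\}$ fit together to a continuous map
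$$\Psi\colon M\to\Cyc_{\mathrm{odd}}.$$
The space $M$ carries the free involution $\beta(p,\tau):=(-p,1-\tau)$, and $\Psi\circ\beta=\sigma\circ\Psi$ by \eqref{EqArcSym} and \eqref{EqDual}. By Lemma \ref{LemBU}, the $n$-th power of the characteristic class of $M\to M/\beta$ vanishes.

On the other hand, this class is the pullback of the generator of $H^1(\RR P^n)$ under the projection $M/\beta\to\RR P^n$. The fibers of this projection are points or intervals, so it induces an isomorphism in cohomology. The $n$-th power of the class is therefore non-zero, a contradiction.
\end{proof}

\begin{cor}
\label{CorImm}
Let $n\in\{4,5\}$. The immersions $\varphi\colon\S^{n-1}\to\RR^n$ for which some $|\varphi-q|^2$ is a Morse function with at least $2n$ critical points form an open and dense set.
\end{cor}
\begin{proof}
The set is open because Morse functions are stable. By Theorem \ref{ThmImm} it remains to show that tame immersions are dense. This is a case of E. Looijenga's genericity theorem for distance functions \cite{Looijenga}, which can be seen as in Lemma \ref{LemDense}.

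Fix $p\in\S^n$ and $z\in\S^m$. If the function $y\mapsto p_0|y|^2+\langle p',y\rangle$ is critical at $\varphi(z)$, then $z$ is a non-degenerate extremum of $f_p$. Otherwise the jet of $f_p$ at $z$ depends submersively on the jet of $\varphi$. By Remark \ref{RemCodim}, the jets of immersions for which some $f_p$ has a bad critical point thus have codimension at least $m+6-n=5>m$. By Thom's transversality theorem, a dense set of immersions avoids them.
\end{proof}

\begin{thebibliography}{AGV85}

\bibitem[AGV85]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. I}, Birkh\"auser, Boston, 1985.

\bibitem[Arn94]{Arnold} V. I. Arnold, \emph{Topological invariants of plane curves and caustics}, University Lecture Series 5, American Mathematical Society, Providence, 1994.

\bibitem[BT23]{BT} G. Bor and S. Tabachnikov, \emph{On cusps of caustics by reflection: billiard variations on the four vertex theorem and on Jacobi's last geometric statement}, Amer. Math. Monthly \textbf{130} (2023).

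\bibitem[CFG91]{CFG} H. T. Croft, K. J. Falconer and R. K. Guy, \emph{Unsolved problems in geometry}, Springer, New York, 1991.

\bibitem[Cha93]{Chang} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, Boston, 1993.

\bibitem[CZ84]{CZ} C. Conley and E. Zehnder, \emph{Morse-type index theory for flows and periodic solutions for Hamiltonian equations}, Comm. Pure Appl. Math. \textbf{37} (1984), 207--253.

\bibitem[DRE24]{DRE} G. Dimitroglou Rizell and J. D. Evans, \emph{Lagrangian surplusection phenomena}, SIGMA \textbf{20} (2024), Paper 109, arXiv:2408.14883.

\bibitem[DT58]{DT} A. Dold and R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. (2) \textbf{67} (1958), 239--281.

\bibitem[GM69]{GM} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology \textbf{8} (1969), 361--369.

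\bibitem[GP22]{GP} A. Grebennikov and G. Panina, \emph{A note on the concurrent normal conjecture}, 2022, arXiv:2202.01436.

\bibitem[Hei85]{Heil} E. Heil, \emph{Concurrent normals and critical points under weak smoothness assumptions}, Ann. New York Acad. Sci. \textbf{440} (1985), 170--178.

\bibitem[Kui64]{Kuiper} N. H. Kuiper, \emph{Double normals of convex bodies}, Israel J. Math. \textbf{2} (1964), 71--80.

\bibitem[Loo74]{Looijenga} E. Looijenga, \emph{Structural stability of smooth families of $C^\infty$-functions}, Ph.D. thesis, Universiteit van Amsterdam, 1974.

\bibitem[LS85]{LS} F. Laudenbach and J.-C. Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem[McC92]{McCord} C. McCord, \emph{Poincar\'e-Lefschetz duality for the homology Conley index}, Trans. Amer. Math. Soc. \textbf{329} (1992), 233--252.

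\bibitem[MM22]{MM} Y. Martinez-Maure, \emph{On the concurrent normals conjecture for convex bodies}, Mathematika \textbf{68} (2022).

\bibitem[Par12]{Pardon} J. Pardon, \emph{Concurrent normals to convex bodies and spaces of Morse functions}, Math. Ann. \textbf{352} (2012), 55--71.

\bibitem[PS23]{PS} G. Panina and D. Siersma, \emph{Concurrent normals of immersed manifolds}, Commun. Math. \textbf{31} (2023), no. 3, 1--8.

\bibitem[Sik87]{Sikorav} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. \textbf{62} (1987), 62--73.

\bibitem[Spa66]{Spanier} E. H. Spanier, \emph{Algebraic topology}, McGraw-Hill, New York, 1966.

\bibitem[Th\'e99]{Theret} D. Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. \textbf{96} (1999), 249--266.

\end{thebibliography}

\end{document}
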